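\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\N{\mathbb{N}}\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{\lVert#1\rVert_{\mathbb{T}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\vc}{\dim_{\mathrm{VC}}}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\title{Convolutions of sets with bounded VC-dimension are polynomially Bohr continuous in every finite group}
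\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sisask showed that if a dense subset $A$ of a finite abelian group has bounded VC-dimension, then $1_A*1_{-A}$ is uniformly almost invariant under a Bohr set of quasi-polynomial density. We remove the commutativity assumption and make the bounds polynomial. If $A$ has density $\alpha$ and VC-dimension at most $d$ in any finite group, then the $\epsilon$-almost-periods of $\mu_A*1_{A^{-1}}$ contain a Bohr set, inside a subgroup, of rank $O(d)$ and density $(\epsilon\alpha/2)^{O(d^2)}$, the implied constants being absolute. This yields a polynomial form of the arithmetic regularity lemma of Conant, Pillay and Terry, whose previous proofs were ineffective.

The main step is a statement about finite groups: if the balls of radius $r$ in a left-invariant metric have density at least $r^d$, then the ball of radius $\epsilon$ contains the commutator subgroup of a subgroup of index $\epsilon^{-O(d^2)}$. Its proof uses the classification of finite simple groups.
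\end{abstract}

\section{Introduction}\label{sec:intro}

The arithmetic regularity lemma describes an arbitrary dense subset of a finite abelian group in terms of Bohr sets, at the price of tower-type bounds. Much better descriptions are available when the translates of the set have bounded VC-dimension. In 2018, three papers established such descriptions independently: Alon, Fox and Zhao \cite{AFZ} treated abelian groups of bounded exponent, Sisask \cite{Sis} all finite abelian groups, and Conant, Pillay and Terry \cite{CPT} all finite groups. Their bounds are respectively polynomial, quasi-polynomial and ineffective. We shall obtain polynomial bounds in the last and most general of these settings. We use the conventions of \cite{Sis}.

\begin{defn}
For subsets $A,B$ of a group $G$, let $\vc(A|B)$ be the VC-dimension of the family $\{(xA)\cap B: x\in BA^{-1}\}$, and put $\vc(A)=\vc(A|A)$. An element $t\in G$ is an \emph{$\epsilon$-almost-period} of $f:G\to\C$ if $\abs{f(tx)-f(x)}\le\epsilon$ for all $x\in G$.
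\end{defn}

Write $f*g(x)=\sum_y f(y)g(y^{-1}x)$ and $\mu_A=1_A/\abs A$. The main theorem of \cite{Sis}, together with its sharpening for $B=A$, reads as follows \cite[Theorems 1.6 and 7.1]{Sis}.

\begin{theorem}[Sisask]\label{thm:Sis}
Let $\epsilon\in(0,1]$ and $d\in\N$, and let $A,B,S$ be subsets of a finite abelian group $G$.
\begin{enumerate}
\item[(i)] If $\vc(A|B)\le d$, $\abs{B+S}\le K\abs B$ and $\eta=\abs B/\abs A$, then $\mu_B*1_{-A}$ has a Bohr set of $\epsilon$-almost-periods of rank $m\le Cd\epsilon^{-2}(\log K)(\log 2/\epsilon\eta)^2+C\log(2\abs G/\abs S)$ and radius at least $c\epsilon\eta^{1/2}/m$.
\item[(ii)] If $\vc(A)\le d$ and $\abs A\ge\alpha\abs G$, then $\mu_A*1_{-A}$ has a Bohr set of $\epsilon$-almost-periods of rank $m\le Cd\log(2/\epsilon\alpha)$ and radius at least $c\epsilon/m$.
\end{enumerate}
\end{theorem}

The density guaranteed by (ii) is $(c\epsilon/m)^m$, which for fixed $d$ and $\alpha$ has the shape $\exp(-O(\log^2(1/\epsilon)))$. For general groups we use, as in \cite{CPT}, Bohr sets defined by one-dimensional characters of a subgroup.

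\begin{defn}
Let $H$ be a finite group and $\Gamma$ a set of homomorphisms $H\to S^1$. We call
\[ \Bohr_H(\Gamma,\rho)=\{x\in H:\abs{\gamma(x)-1}\le\rho\text{ for all }\gamma\in\Gamma\} \]
a \emph{Bohr set in $H$} of \emph{rank} $\abs\Gamma$ and \emph{radius} $\rho$.
\end{defn}

We begin with the regularity statement. Here and below, a lower bound for $\abs T/\abs G$ also bounds the index of the subgroup containing $T$.

\begin{theorem}[Polynomial arithmetic regularity]\label{thm:AR}
Let $\epsilon\in(0,1]$ and $d\in\N$. Let $G$ be a finite group, and let $A\subset G$ satisfy $\abs A\ge\alpha\abs G$ and $\vc(A)\le d$. Then there are a Bohr set $T$ in a subgroup of $G$, of rank at most $Cd$ and radius at least $(\epsilon\alpha/2d)^C$, and a set $F\subset A$, such that
\[ \abs{A\sd TF}\le\epsilon\abs A\qquad\text{and}\qquad \abs F,\ \abs G/\abs T\le(2/\epsilon\alpha)^{Cd^2}. \]
Moreover, all but at most $\epsilon\abs A$ elements $x\in G$ satisfy $\abs{A\cap Tx}\le\epsilon\abs T$ or $\abs{A\cap Tx}\ge(1-\epsilon)\abs T$.
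\end{theorem}

The closest earlier work is that of Conant and Terry \cite{CT}, whose stated aim is an effective proof of the theorem of \cite{CPT}. They give a simpler proof of that theorem, which is still ineffective. They also obtain bounds polynomial in $1/\epsilon$, even for sets of small tripling, on replacing Bohr sets by the more complicated coset nilprogressions; the constants there come from the ineffective theorem of Breuillard, Green and Tao \cite{BGT}. For groups of bounded exponent, Conant \cite{Con} had earlier found an approximating subgroup of index $\epsilon^{-d-o(1)}$, again with inexplicit constants. Our exponent is larger than his, but it applies to all finite groups, and all our constants are absolute. The subgroup in \cite{CPT} is normal. This cannot be combined with polynomial bounds (Section~\ref{sec:examples}), although our result does give an explicit bound for a normal subgroup (Remark~\ref{rmk:normal}).

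As in \cite{Sis}, regularity is a consequence of continuity. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1]$ and $d\in\N$. Let $G$ be a finite group, and let $A\subset G$ satisfy $\abs A\ge\alpha\abs G$ and $\vc(A)\le d$. Then there is a Bohr set $T$ in a subgroup of $G$, of rank at most $Cd$, radius at least $c\epsilon\alpha/d^2$ and size
\[ \abs T\ge(\epsilon\alpha/2)^{Cd^2}\abs G, \]
such that every $t\in T$ satisfies $\abs{tA\sd A}\le\epsilon\abs A$ and
\[ \norm{\mu_A*1_{A^{-1}}(t\,\cdot)-\mu_A*1_{A^{-1}}}_\infty\le\epsilon. \]
If $G$ is abelian, one can take $\abs T\ge(\epsilon\alpha/2d)^{Cd}\abs G$.
\end{theorem}

The rank is independent of $\epsilon$ and $\alpha$, and is optimal up to the constant. The main content is the non-abelian case: in abelian groups, coset progressions of almost-periods of polynomial size were already available for fixed $d$ (see \cite{CT} and the concluding remarks of \cite{AFZ}).

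Our abelian argument also improves the relative statement in Theorem~\ref{thm:Sis}(i) for each fixed $d$. Under the hypotheses there, one may take $\beta=\abs S/(K\abs G)$ in the next result. The dependence of the rank on $\epsilon$ thus becomes logarithmic, and the dependence on $\eta$ disappears.

\begin{theorem}\label{thm:rel}
Let $\epsilon\in(0,1]$ and $d\in\N$. Let $A,B$ be subsets of a finite abelian group $G$ with $\vc(A|B)\le d$ and $\abs B\ge\beta\abs G$. Then the $\epsilon$-almost-periods of $\mu_B*1_{-A}$ contain a Bohr set in $G$ of rank at most $C^d\log(2/\epsilon\beta)$, radius at least $c2^{-d}$ and size at least $(\epsilon\beta/2)^{C^d}\abs G$.
\end{theorem}

A bound of this form must be exponential in $d$, as we show in Section~\ref{sec:examples}. From Theorem~\ref{thm:main} we also get a polynomial Bogolyubov lemma with only two factors.

\begin{corollary}\label{cor:Bog}
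For $G$ and $A$ as in Theorem~\ref{thm:main}, the set $AA^{-1}$ contains a Bohr set in a subgroup, of rank at most $Cd$ and size at least $(\alpha/2)^{Cd^2}\abs G$. If $G$ has exponent $s$, then $AA^{-1}$ contains a subgroup of index at most $s^{Cd}(2/\alpha)^{Cd^2}$.
\end{corollary}

VC-dimension enters the proofs only through the observation of \cite{AFZ} that, by Haussler's packing lemma, the function $t\mapsto\abs{tA\sd A}/\abs G$ has polynomially large sublevel sets. We isolate this property.

\begin{defn}
A \emph{length function} on a finite group $G$ is a map $\ell:G\to[0,\infty)$ with $\ell(1)=0$, $\ell(x^{-1})=\ell(x)$ and $\ell(xy)\le\ell(x)+\ell(y)$. Write $X_r=\{x:\ell(x)\le r\}$. We say that $\ell$ has \emph{dimension at most $d$}, where $d\in\N$, if $\abs{X_r}\ge r^d\abs G$ for all $r\in(0,\frac12]$.
\end{defn}

\begin{theorem}\label{thm:comm}
Let $\ell$ be a length function of dimension at most $d$ on a finite group $G$, and let $\epsilon\in(0,\frac12]$. Then $G$ has a subgroup $H_0$ of index at most $\epsilon^{-Cd^2}$ such that $[H_0,H_0]\subset X_\epsilon$.
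\end{theorem}

This is a quantitative relative of Turing's theorem \cite{Tur} that a compact connected Lie group approximable by finite groups is abelian; see \cite{Gel,BT} for later results in that spirit. To prove it, we detect $X_\epsilon$ by a representation of dimension $N\le\epsilon^{-Cd}$ of the group generated by $X_r$, where $r$ is polynomially smaller than $1/N$. Primitive linear groups turn out to have no vectors that are so nearly invariant, and this forces the representation to be monomial. Taking logarithms of the matrix entries then produces a crystallographic group, whose rank we bound by $2d$ using a random walk. The subgroup $H_0$ is the kernel of the action on the translation lattice.

\subsection*{Paper layout}
Section~\ref{sec:length} contains preliminaries on length functions, and Section~\ref{sec:abelian} deals with abelian groups, including Theorem~\ref{thm:rel}. Section~\ref{sec:prim}, the only place where the classification is used, concerns primitive linear groups. Theorems~\ref{thm:comm} and~\ref{thm:main} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:AR} and Corollary~\ref{cor:Bog} in Section~\ref{sec:AR}. Examples and questions occupy Sections~\ref{sec:examples} and~\ref{sec:conc}.

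\subsection*{Some notation}
The symbols $c$ and $C$ stand for positive absolute constants, not necessarily the same at each appearance. Sets in hypotheses are non-empty, $\N=\{1,2,\dots\}$, and representations are complex. We put $e(\theta)=e^{2\pi i\theta}$, applied coordinatewise to vectors, and write $\tnorm z$ for the $\ell^\infty$-distance from $z$ to $\Z^N$. Thus $4\tnorm\theta\le\abs{e(\theta)-1}\le2\pi\tnorm\theta$ for real $\theta$.

\section{Length functions and their spectra}\label{sec:length}

Haussler's packing lemma \cite{Hau} says that a family of subsets of a finite set $\Omega$ with VC-dimension at most $d$, any two members of which differ in more than $\delta\abs\Omega$ points, has at most $(30/\delta)^d$ members. The next lemma is a variant of \cite[Lemma 2.2]{AFZ}.

\begin{lemma}\label{lem:Haussler}
Let $A,S$ be subsets of a finite group $G$, with $\abs S\ge\sigma\abs G$. If $\{sA:s\in S\}$ has VC-dimension at most $d\in\N$, then $\ell(t)=\sigma\abs{tA\sd A}/\abs G$ is a length function of dimension at most $6d$.
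\end{lemma}
\begin{proof}
The axioms are clear. Let $r\le\frac12$. If $r\ge\sigma$ then $X_r=G$. Otherwise, take a maximal $U\subset S$ such that $\ell(u^{-1}u')>r$ for distinct $u,u'\in U$. Then $\abs U\le(30\sigma/r)^d$ and $S\subset UX_r$, so $\abs{X_r}/\abs G\ge\sigma(r/30\sigma)^d\ge(r/30)^d\ge r^{6d}$.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $\ell$ have dimension at most $d$ on $G$, and let $K\trianglelefteq H\le G$. Then $xK\mapsto\min_{y\in xK}\ell(y)$ is a length function of dimension at most $2d$ on $H/K$.
\end{lemma}
\begin{proof}
Let $r\le\frac12$. Some left coset of $H$ meets $X_{r/2}$ in a set $Y$ of size at least $(r/2)^d\abs H\ge r^{2d}\abs H$. For $y\in Y$ we have $y^{-1}Y\subset H\cap X_r$, and projecting to $H/K$ does not decrease density.
\end{proof}

We next run Bogolyubov's argument with a Lipschitz bump function.

\begin{lemma}\label{lem:spec}
Let $\ell$ have dimension at most $d$ on $G$, let $\epsilon\in(0,\frac12]$, and let $k\ge2$ be an integer. There are irreducible unitary representations $\pi_j$ of $G$, not necessarily distinct, and unit vectors $w_j$ in them, such that
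\begin{enumerate}
\item[(i)] $\sum_j\dim\pi_j\le(k/\epsilon)^{Cd}$;
\item[(ii)] $\norm{\pi_j(g)w_j-w_j}\le d\,(k/\epsilon)^{C(1+d/k)}\,\ell(g)$ for all $j$ and $g$;
\item[(iii)] if $\norm{\pi_j(g)w_j-w_j}\le1$ for all $j$, then $\ell(g)\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta=\epsilon/2k$, $\Delta=(4/\delta)^d$ and $\psi=\max(1-\ell/\delta,0)$. Since $\psi\ge\frac12$ on $X_{\delta/2}$, the mean $Z=\E_x\psi(x)^d$ is at least $1/\Delta$. The function $f=\psi^d/Z$ is symmetric, supported on $X_\delta$, of mean $1$ and bounded by $\Delta$. From $\abs{\psi(gx)-\psi(x)}\le\ell(g)/\delta$ and H\"older's inequality,
\begin{equation}\label{eq:lip}
\E_x\abs{f(gx)-f(x)}\le\frac{2d\,\ell(g)}{\delta Z}\,\E_x\psi(x)^{d-1}\le\frac{2d\,\ell(g)}{\delta Z^{1/d}}\le\frac{8d}{\delta^2}\,\ell(g).
\end{equation}
For each irreducible $\pi$, choose an orthonormal eigenbasis of the self-adjoint operator $\E_xf(x)\pi(x)$. This gives a list of triples $(\pi,w,\lambda)$, with $\lambda$ the eigenvalue of $w$, and Parseval's identity says that $\sum\lambda^2\dim\pi=\E_xf(x)^2\le\Delta$. Retain the triples with $\abs\lambda\ge\theta$, where $\theta=(2\Delta)^{-1/(2k-2)}$. Their total dimension is at most $\Delta/\theta^2\le2\Delta^2$, proving (i). Part (ii) follows from \eqref{eq:lip}, the bound $1/\theta\le(2\Delta)^{1/k}$ and the identity
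\[ \lambda(\pi(g)w-w)=\E_x\big(f(g^{-1}x)-f(x)\big)\pi(x)w. \]
By Fourier inversion, the $2k$-fold convolution of $f$ at $g$ is a positive multiple of
\[ \sum_{(\pi,w,\lambda)}\lambda^{2k}\,(\dim\pi)\,\mathrm{Re}\langle\pi(g)w,w\rangle. \]
The discarded triples contribute at most $\theta^{2k-2}\Delta=\frac12$ in absolute value. Under the hypothesis of (iii), each retained term is non-negative, and the trivial representation contributes $1$. The sum is therefore positive, so $g$ is a product of $2k$ elements of $X_\delta$.
\end{proof}

The following packing argument will bound the dimensions of the tori that we meet.

\begin{lemma}\label{lem:pack}
Let $\mathcal L\le\Z^N$, give $\R^N/\mathcal L$ the quotient $\ell^\infty$-metric, and let a finite group $H$ act on it by isometries. Let $r\in(0,1)$, and suppose that at least $r^d\abs H$ elements of $H$ move $0$ by at most $\sqrt r/16$. Let $E\le\R^N$ be a subspace, each point of whose image lies within $\sqrt r/16$ of the orbit of $0$. Then the image of $E$ is covered by at most $r^{-d}$ balls of radius $\sqrt r/4$ centred on it, and $\dim E\le2d$.
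\end{lemma}
\begin{proof}
Put $\rho=\sqrt r/4$, and let $X$ be the set of elements moving $0$ by at most $\rho/4$. Given points $z_i$ in the image of $E$ at mutual distances greater than $\rho$, pick $h_i\in H$ with $h_i(0)$ within $\rho/4$ of $z_i$. The sets $h_iX$ are disjoint, so there are at most $r^{-d}$ such points. A maximal collection of them gives the covering. On the other hand, comparing volumes shows that $E\cap[-\frac14,\frac14]^N$ contains at least $(4\rho)^{-\dim E}=r^{-(\dim E)/2}$ points at mutual distances greater than $\rho$, and these distances are unchanged modulo $\mathcal L$.
\end{proof}

\section{Bohr sets of bounded rank in abelian groups}\label{sec:abelian}

Our aim here is the following.

\begin{proposition}\label{prop:ab}
Let $\ell$ have dimension at most $d$ on a finite abelian group $G$, and let $\epsilon\in(0,\frac12]$. Then $X_\epsilon$ contains a set of size at least $(\epsilon/d)^{Cd}\abs G$ of each of the following kinds:
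\begin{enumerate}
\item[(a)] a Bohr set in a subgroup, of rank at most $Cd$ and radius at least $c\epsilon/d^2$;
\item[(b)] a Bohr set in $G$, of rank at most $Cd\log(d/\epsilon)$ and radius at least $c/d$.
\end{enumerate}
\end{proposition}

We need an economical way of separating the points of a finite abelian group.

\begin{lemma}\label{lem:digits}
Let $Q$ be a finite abelian group generated by $m$ elements, and let $M\ge2$ be an integer. There is a set of at most $m+\log_M\abs Q$ homomorphisms $\phi:Q\to\R/\Z$ such that only $x=0$ satisfies $\tnorm{\phi(x)}<1/2M$ for all of them.
\end{lemma}
\begin{proof}
As $Q$ is a product of at most $m$ cyclic groups, it suffices to treat $Q=\Z/q\Z$. Take the maps $x\mapsto M^jx/q$ for $0\le j\le J=\lfloor\log_Mq\rfloor$. If $x$ satisfies the inequalities, then $\tnorm{M^{j+1}x/q}=M\tnorm{M^jx/q}$ for each such $j$. Hence $\tnorm{x/q}<M^{-J-1}<1/q$.
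\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ab}]
Lemma~\ref{lem:spec} with $k=d+1$ gives a homomorphism $\Phi:G\to(\R/\Z)^N$ and a number $L=(d/\epsilon)^C$, which we may take to be at least $2d/\epsilon$, such that
\begin{equation}\label{eq:Phi}
\tnorm{\Phi(g)}\le L\,\ell(g),\qquad\text{and}\qquad\tnorm{\Phi(g)}\le\tfrac17\ \Longrightarrow\ \ell(g)\le\epsilon.
\end{equation}
Let $r=(100dL)^{-2}$, $\eta=Lr=\sqrt r/100d$ and $H=\langle X_r\rangle$. For $x\in X_r$, lift $\Phi(x)$ to a vector $\xi_x\in\Q^N$ with $\norm{\xi_x}_\infty\le\eta$. Let $E$ be the real span of these vectors, and $m$ its dimension.

Any real combination of at most $2d+1$ of the $\xi_x$ lies within $2d\eta\le\sqrt r/16$ of an integer combination. Lemma~\ref{lem:pack}, with $H$ acting on $\R^N/\Z^N$ by translation through $\Phi$, shows that such vectors span a space of dimension at most $2d$. Hence $m\le2d$.

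Since $E$ is rational, $\mathcal L=E\cap\Z^N$ is a lattice of full rank in $E$. The torus $E/\mathcal L$ embeds in $(\R/\Z)^N$ and contains $\Phi(H)$, so $H$ also acts by translation on $\R^N/\mathcal L$. A second application of Lemma~\ref{lem:pack} shows that $E/\mathcal L$ is covered by at most $r^{-d}$ translates of the image of $E\cap[-\frac12,\frac12]^N$.

Among the $N$ coordinate functionals on $E$, choose $m$ whose determinant is largest in absolute value, and let $y:E\to\R^m$ be the resulting isomorphism. By Cramer's rule, $\norm z_\infty\le m\norm{y(z)}_\infty$ for $z\in E$. The lattice $y(\mathcal L)$ lies in $\Z^m$, and by the previous paragraph its covolume, which is its index, is at most $r^{-d}$.

Let $2\le M\le L$ be an integer, and apply Lemma~\ref{lem:digits} to $\Z^m/y(\mathcal L)$. Each homomorphism obtained has the form $n\mapsto a\cdot n$ with $a\in[0,1)^m$. Let $\mathcal A$ consist of these vectors $a$ and the standard basis vectors, so that
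\[ \abs{\mathcal A}\le2m+d\log_M(1/r). \]
Each $a\in\mathcal A$ defines a character of $H$ by $\gamma_a(h)=e(a\cdot y(z))$, where $z\in E$ is any representative of $\Phi(h)$. Put $\tau=1/(20dM)$ and $T=\Bohr_H(\{\gamma_a:a\in\mathcal A\},4\tau)$.

For $x\in X_r$ we have $\abs{\gamma_a(x)-1}\le2\pi m\eta\le4\tau$. Thus $X_r\subset T$, and $\abs T\ge r^d\abs G$. Now let $h\in T$, with $\Phi(h)$ represented by $z\in E$. The standard basis vectors show that $y(z)=n+v$ with $n\in\Z^m$ and $\norm v_\infty\le\tau$. The other vectors then give $\tnorm{a\cdot n}\le(m+1)\tau<1/2M$, so $n\in y(\mathcal L)$. It follows that $z$ lies within $m\tau\le\frac17$ of $\mathcal L$, and $h\in X_\epsilon$ by \eqref{eq:Phi}.

For (a), take $M=\lceil d/\epsilon\rceil$. For (b), take $M=2$, extend each $\gamma_a$ to $G$, and adjoin the characters that Lemma~\ref{lem:digits} supplies for $G/H$. There are at most $2d\log_2(1/r)$ of these, and the resulting Bohr set in $G$ of radius $4\tau$ equals $T$.
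\end{proof}

We shall use the standard fact \cite{Ass} that the dual of a set system of VC-dimension at most $D$ has VC-dimension less than $2^{D+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
By \cite[Proposition 4.1]{Sis}, the family $\{(x+A)\cap B:x\in G\}$ has VC-dimension at most $d+1$. Its dual is $\{b-A:b\in B\}$, which therefore has VC-dimension at most $2^{d+2}$. By Lemma~\ref{lem:Haussler}, the length function $\ell(t)=\beta\abs{(t-A)\sd(-A)}/\abs G$ has dimension at most $6\cdot2^{d+2}$. Also,
\[ \norm{\mu_B*1_{-A}(\cdot+t)-\mu_B*1_{-A}}_\infty\le\abs{(t-A)\sd(-A)}/\abs B\le\ell(t)/\beta^2. \]
Now apply Proposition~\ref{prop:ab}(b) with $\epsilon\beta^2/2$ in place of $\epsilon$.
\end{proof}

\section{Almost-invariant vectors and primitive linear groups}\label{sec:prim}

The only result of this section needed later is the following.

\begin{proposition}\label{prop:mono}
There is an absolute constant $C_1$ with the following property. Let $\pi$ be an $n$-dimensional irreducible unitary representation of a finite group $H$ with symmetric generating set $X$. Suppose some unit vector $w$ satisfies $\norm{\pi(x)w-w}\le\eta\le(2n)^{-C_1}$ for all $x\in X$. Then in a suitable basis every $\pi(h)$ is a monomial matrix whose non-zero entries are roots of unity, and for $h\in X$ these entries lie within $2n^2\eta$ of $1$.
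\end{proposition}

For a representation $W$ of a finite group, let $\pd(W)$ be the least size of an invariant spanning set of $W$. By complete reducibility, this is also the least degree of a permutation representation containing $W$. It is monotone under inclusion, subadditive on direct sums and submultiplicative on tensor products. Recall that an irreducible representation is \emph{primitive} if it is not a direct sum of two or more non-zero subspaces permuted by the group.

\begin{theorem}\label{thm:prim}
If $V$ is a primitive representation of dimension $n$ of a finite group, then the conjugation representation on $\End V$ satisfies $\pd(\End V)\le n^C$.
\end{theorem}

Nikolov and Pyber \cite{NP} proved the related fact that a finite linear group of degree $n$, modulo its soluble radical, embeds in a symmetric group of degree $Cn^2$. We first treat quasisimple groups. For classical groups, the idea that small representations live in small tensor powers of Weil or permutation representations is that of the theory of character levels \cite{GLT}; we give a direct proof of the crude version we need. Standard facts on simple and classical groups may be found in \cite{KL}.

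\begin{lemma}\label{lem:qs}
Let $Q$ be a finite quasisimple group and $U$ a non-trivial irreducible representation of dimension $u$. Then $\abs{\Out Q}\le u^C$ and $\pd(\End U)\le u^C$.
\end{lemma}
\begin{proof}
Let $S=Q/Z(Q)$. Then $\Out Q$ embeds in $\Out S$, and $\End U$ is a representation of $S$, so that $\pd(\End U)\le u^2\abs S$. As $u\ge2$, we may ignore any finite list of groups $S$. If $S$ is of Lie type, of rank $s$ over $\F_q$, then $\abs S\le q^{Cs^2}$ and $\abs{\Out S}\le Cs\log q$, while $u\ge q^{cs}$ by Landazuri and Seitz \cite{LaSe}. For alternating groups, $\abs{\Out S}\le4$. By the classification, this proves the first assertion, and leaves only alternating groups and classical groups of large rank for the second.

\medskip
\emph{Alternating groups.} Let $S=A_m$ with $m\ge7$. Since $\End U$ has a non-trivial constituent, $m-1\le u^2$. Each irreducible constituent of $\End U$ lies in the restriction of a Specht module $S^\lambda$ of $S_m$ of dimension at most $2u^2$. Let $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$, with $i$ running over the diagonal of $\lambda$. One can build $\lambda$ by successively adding a row of $a_1+1$ boxes, a column of $b_1$ boxes, a row of $a_2+1$ boxes, and so on. By Pieri's rules, $S^\lambda$ therefore occurs in the representation induced from a $\pm1$-valued character of $\prod_i(S_{a_i+1}\times S_{b_i})$. Hence
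\[ \pd(S^\lambda)\le2mD(\lambda),\qquad\text{where}\quad D(\lambda)=\frac{(m-1)!}{\prod_ia_i!\,b_i!}. \]
Larsen and Shalev \cite[Theorem 2.2]{LaSh} proved that $D(\lambda)\le(\dim S^\lambda)^{1+o(1)}$ uniformly as $m\to\infty$; by \cite{TT} the exponent can be taken to be $1+C/\log m$. Summing over the at most $u^2$ constituents gives the bound.

\medskip
\emph{Classical groups.} We may replace $Q$ by its cover $G(V)$, which is one of $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ and $\mathrm{Spin}(V)$, the last meaning $\Omega(V)$ in even characteristic. Here $V$ is a space over $\F_q$ (over $\F_{q^2}$ in the unitary case), with a non-degenerate form except in the linear case, and $m=\dim V$ exceeds a large absolute constant. For now we exclude symplectic groups in even characteristic.

In the unitary and symplectic cases we use the following facts \cite{Ger}. For each non-trivial character $\psi$ of the centre of the Heisenberg group of $V$, that group has a unique irreducible representation with central character $\psi$. It has dimension $\abs V^{1/2}$ and extends to the semidirect product with $G(V)$, giving the \emph{Weil representation} $\omega_{V,\psi}$ of $G(V)$. We have $\End\omega_{V,\psi}\cong\C[V]$, and for a non-degenerate subspace $V'$ of large dimension, the restriction of $\omega_{V,\psi}$ to $G(V')$ is a multiple of $\omega_{V',\psi}$.

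\smallskip
\emph{Claim.} If $W$ is a non-trivial irreducible representation of $G(V)$, then there are a (non-degenerate) subspace $V'$ of codimension at most $4$ and an irreducible representation $W'$ of $G(V')$, with $\dim W'\le q^{-(\dim V)/4}\dim W$, such that $W|_{G(V')}$ contains either $W'$ or some $\omega_{V',\psi}\otimes W'$. The second alternative occurs only in the unitary and symplectic cases.

\smallskip
To see this, let $R$ be the unipotent radical of the stabiliser of a singular line (of any line in the linear case). It is normalised by $G(V_\circ)$, where $V_\circ$ is non-degenerate of codimension $2$ (a hyperplane in the linear case). In the linear and orthogonal cases $R$ is abelian, and otherwise it is the Heisenberg group of $V_\circ$. In all cases its linear characters correspond equivariantly to the vectors of $V_\circ$. Since $G(V)$ is quasisimple, $R$ acts non-trivially on $W$.

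Suppose $W|_R$ contains a non-trivial linear character, corresponding to $v\in V_\circ\setminus\{0\}$. The $G(V_\circ)$-orbit of $v$ consists of all non-zero vectors of the same norm, so it has at least $q^{(\dim V)/4}$ elements. The weight space of $v$ therefore has dimension at most $q^{-(\dim V)/4}\dim W$. Now $v$ lies in a non-degenerate subspace of $V_\circ$ of dimension at most $2$. Let $V'$ be its orthogonal complement in $V_\circ$ (a complement to $\langle v\rangle$ in the linear case). Then $G(V')$ fixes $v$, and we take $W'$ inside the weight space.

Otherwise the centre of $R$ acts on some non-zero eigenspace by a character $\psi\ne1$. As a representation of $R\rtimes G(V_\circ)$, this eigenspace is $\omega_{V_\circ,\psi}\otimes W''$ for some representation $W''$ of $G(V_\circ)$. We take $V'=V_\circ$ and $W'\subset W''$, noting that $\abs{V_\circ}^{1/2}\ge q^{(\dim V)/4}$. This proves the claim.

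\smallskip
We deduce that every irreducible representation $U$ of $G(V)$, of dimension $u$, satisfies
\begin{equation}\label{eq:level}
U\subset\omega\otimes\C[G(V)/Y],\qquad[G(V):Y]\le u^C,
\end{equation}
where $Y$ is a subgroup and $\omega$ is a tensor product of at most $(8/m)\log_qu$ Weil representations of $G(V)$. In the linear and orthogonal cases $\omega$ is trivial. Indeed, if $u>q^{m^2/100}$ we take $Y$ and $\omega$ trivial. Otherwise we apply the claim repeatedly, starting from $U$, until we reach a trivial representation. While the current space has dimension at least $m/2$, each step divides the dimension of the representation by at least $q^{m/8}$. So there are $j\le(8/m)\log_qu\le2m/25$ steps, and the dimension of the space never drops below $m-4j\ge m/2$. The final group $Y$ has index at most $q^{Cjm}\le u^C$. By the restriction property of Weil representations, $U|_Y$ and $\omega|_Y$ have a common constituent for some $\omega$ as described. Frobenius reciprocity gives \eqref{eq:level}, whence
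\[ \pd(\End U)\le\abs V^{(8/m)\log_qu}\,[G(V):Y]^2\le u^C. \]

Finally, for even $q$ the group $\mathrm{Sp}_m(q)$ contains $\Omega_m^+(q)$ with index at most $2q^m\le u^C$. Applying \eqref{eq:level} to a constituent of the restriction of $U$, we find that $U$ has a non-zero vector fixed by a subgroup of index at most $u^C$. Thus $\pd(\End U)\le\pd(U)^2\le u^C$.
\end{proof}

The passage to general primitive groups is a familiar type of Clifford-theoretic reduction.

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
We prove the bound, with a fixed exponent and by induction on $n$, for all primitive groups $L\le\mathrm{GL}(V)$ that contain the scalars $Z$ with finite index. The case $n=1$ is trivial. For $n\ge2$, let $M/Z$ be a minimal normal subgroup of $L/Z$. By Clifford's theorem and primitivity, $V|_M$ is isotypic. So $V=V_1\otimes V_2$, where $M$ acts irreducibly on $V_1$ and trivially on $V_2$, and $\dim V_1\ge2$.

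Each element of $L$ normalises $\End V_1\otimes1$ and hence has the form $g_1\otimes g_2$. For $i=1,2$, the $g_i$ that arise form a group that is finite modulo scalars. This group is primitive, since an invariant subspace or decomposition of $V_i$ would give one of $V$. If $\dim V_2\ge2$, we apply induction to both factors and tensor the two spanning sets. We may thus assume that $M$ is irreducible, so that it spans $\End V$.

Suppose $M/Z$ is an elementary abelian $p$-group. Every element of $M$ is then an eigenvector for conjugation by $M$, and by Schur's lemma different cosets of $Z$ have different eigencharacters. Hence $\abs{M/Z}\le n^2$. The $L$-invariant set $\{g\in M:g^p=1\}$ meets each coset of $Z$ in exactly $p$ elements, so it spans $\End V$ and has size at most $n^4$.

Otherwise $M/Z=S_1\times\dots\times S_t$, with non-abelian simple factors permuted transitively by $L$. Let $Q_i$ be the derived subgroup of the preimage of $S_i$. The $Q_i$ are commuting finite quasisimple groups, and $V=U_1\otimes\dots\otimes U_t$ with $U_i$ an irreducible representation of $Q_i$ of dimension $u=n^{1/t}$. We identify $\End U_i$ with the span of $Q_i$. Lemma~\ref{lem:qs} gives a $Q_1$-invariant spanning set of $\End U_1$ of size at most $u^C$. This set has at most $\abs{\Out Q_1}\le u^C$ images under $N_L(Q_1)$; let $\Theta_1$ be their union. Put $\Theta_i=g\Theta_1g^{-1}$ for any $g\in L$ with $gQ_1g^{-1}=Q_i$. These sets are well defined, commute with one another and are permuted by $L$. So $\Theta_1\cdots\Theta_t$ is an invariant spanning set of $\End V$, of size at most $u^{Ct}=n^C$.
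\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Write the space of $\pi$ as a direct sum $V_1\oplus\dots\oplus V_s$ of non-zero subspaces permuted by $H$, with $s$ maximal. By irreducibility the summands are permuted transitively, and they are orthogonal because the invariant inner product is unique up to scaling. Number them so that the component $w_1$ of $w$ in $V_1$ has norm at least $n^{-1/2}$, and put $v=w_1/\norm{w_1}$. By maximality, the stabiliser $L$ of $V_1$ acts primitively on $V_1$.

Choose words $t_i$ in $X$, of length less than $s$, with $\pi(t_i)V_1=V_i$ and $t_1=1$. By Schreier's lemma, $L$ is generated by the elements $t_j^{-1}xt_i$ with $x\in X$ and $\pi(x)V_i=V_j$. Each of these generators moves $w$ by at most $2n\eta$, and hence moves $v$ by at most $\eta'=2n^2\eta$.

Suppose $\dim V_1\ge2$. The operator $F=vv^*-I/\dim V_1$ on $V_1$ has Hilbert--Schmidt norm at least $2^{-1/2}$, is moved by at most $2\eta'$ by each generator, and has $L$-average zero by Schur's lemma. Equivalent unitary representations are unitarily equivalent, so Theorem~\ref{thm:prim} lets us embed $\End V_1$ isometrically and equivariantly in $\ell^2(\Theta)$, for an $L$-set $\Theta$ of size at most $n^C$. As a function on $\Theta$, the image of $F$ has mean zero on each orbit and takes a value of modulus at least $(2\abs\Theta)^{-1/2}$. It therefore varies by at least this much between two points of one orbit. These points are joined by fewer than $\abs\Theta$ applications of generators, so $\eta'\ge(2\abs\Theta)^{-3/2}$. This is a contradiction if $C_1$ is large enough.

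Thus $V_1$ is a line, on which $L$ acts by a character $\chi$. In the basis $\pi(t_i)v$, the non-zero entries of $\pi(h)$ are the numbers $\chi(t_j^{-1}ht_i)$ with $\pi(h)V_i=V_j$. For $h\in X$ they lie within $\eta'$ of $1$.
\end{proof}

\section{Proof of Bohr continuity for arbitrary finite groups}\label{sec:main}

We need one more ingredient: a crystallographic group generated by small motions has no large holes in its orbits. The proof uses a harmonic realisation of the group with normalised covariance, an idea familiar from work on crystal lattices \cite{KS}.

\begin{lemma}\label{lem:crystal}
Let $\mathcal G$ be a group of affine maps $g(z)=P_gz+g(0)$ of $\R^N$, where each $P_g$ is a permutation matrix and $g(0)\in\Q^N$. Suppose $\mathcal G$ is generated by a finite set $Y$ with $\norm{y(0)}_\infty\le\eta$ for all $y\in Y$. Let $E$ be the real span of the translations in $\mathcal G$. Then every point of $E$ lies within $\ell^\infty$-distance $(2N)^C\eta$ of the orbit of $0$.
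\end{lemma}
\begin{proof}
Let $\mathcal P=\{P_g:g\in\mathcal G\}$, and write $\abs\cdot$ for the Euclidean norm.

\smallskip
\emph{Few generators.} Some set of at most $\log_2N!\le N^2$ elements of $Y$ generates a group $\mathcal G_1$ whose linear parts exhaust $\mathcal P$. The span $E_1$ of its translations is $\mathcal P$-invariant. Each $y\in Y$ is an element of $\mathcal G_1$ followed by translation by some vector $v_y$. If all the $v_y$ lie in $E_1$, then $\mathcal G$ lies in the group $E_1\mathcal G_1$, and so $E=E_1$. If not, adjoining one more element of $Y$ increases $\dim E_1$. After at most $N$ such steps we have a subgroup with the same $E$. Passing to it, and adjoining inverses and the identity, we may assume that $Y$ is symmetric and $1\le q=\abs Y\le5N^2$.

\smallskip
\emph{A harmonic base point.} Let $u$ minimise the non-negative quadratic polynomial $\sum_{y\in Y}\abs{y(u)-u}^2$, and set $b(g)=g(u)-u$, so that $b(gh)=b(g)+P_gb(h)$. The gradient of the polynomial at $u$ is $-2\sum_y(b(y)+b(y^{-1}))$. Using its vanishing, and comparing with the value at $0$, we get
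\begin{equation}\label{eq:harm}
\E_{y\in Y}\,b(y)=0,\qquad\E_{y\in Y}\abs{b(y)}^2\le N\eta^2.
\end{equation}
In particular $\norm{P_yu-u}_\infty\le2\sqrt{qN}\,\eta$ for $y\in Y$. Adding a $\mathcal P$-invariant vector to $u$ does not change $b$, so we may assume that $u$ has a zero coordinate in each $\mathcal P$-orbit of coordinates. Then $\norm u_\infty\le2N\sqrt{qN}\,\eta$, and so
\begin{equation}\label{eq:base}
\norm{b(g)-g(0)}_\infty=\norm{P_gu-u}_\infty\le4N\sqrt{qN}\,\eta\qquad\text{for all }g\in\mathcal G.
\end{equation}

\smallskip
\emph{Normalising the covariance.} Let $\Sigma=\E_{P\in\mathcal P}\E_{y\in Y}\,Pb(y)b(y)^{T}P^{-1}$. This positive semidefinite matrix commutes with $\mathcal P$ and has trace at most $N\eta^2$. Its range $E'$ contains every $Pb(y)$, hence every $b(g)$, and hence $E$. Define $a(g)=\Sigma^{-1/2}b(g)$, the inverse being taken on $E'$. Then $a(gh)=a(g)+P_ga(h)$, and $\E_ya(y)=0$ by \eqref{eq:harm}. The matrix $M=\E_y\,a(y)a(y)^T$ has $\mathcal P$-average equal to the orthogonal projection $\Pi$ onto $E'$. Thus $\norm M_{\mathrm{HS}}\le\tr M\le N$, and $\abs{a(y)}\le\sqrt{qN}$ for $y\in Y$.

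\smallskip
\emph{A random walk.} Let $y_1,y_2,\dots$ be independent, each equal to the identity with probability $\frac12$ and otherwise uniform in $Y$, and let $g_k=y_1\cdots y_k$. The operator $\mathcal A(F)=\E\,P_{y_1}FP_{y_1}^{-1}$ on matrices is the transition operator of a lazy symmetric walk on pairs of coordinates, whose non-zero transition probabilities are at least $1/2q$. If $F$ has Hilbert--Schmidt norm $1$ and $\mathcal P$-average zero, then two of its entries in the same orbit differ by at least $1/N$, and they are joined by a path of fewer than $N^2$ steps. The Cauchy--Schwarz inequality along this path gives $\langle F-\mathcal AF,F\rangle\ge1/(2qN^4)$. Therefore, with $k=\lceil2qN^4\log(2N)\rceil$, we have $\norm{\mathcal A^kM-\Pi}_{\mathrm{HS}}\le\frac12$.

For $z\in E'$, put $W=\langle z,a(g_{k+1})\rangle$. The sequence $a(g_i)$ is a martingale starting at $0$, and looking at its last increment gives
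\begin{equation}\label{eq:var}
\E W=0,\qquad\E W^2\ge\tfrac12z^T(\mathcal A^kM)z\ge\tfrac14\abs z^2.
\end{equation}
Also $\abs{a(g_{k+1})}\le R$ always, where $R=(k+1)\sqrt{qN}\le(2N)^C$.

\smallskip
\emph{No large holes.} Given $z_0\in E'$, choose $g\in\mathcal G$ minimising $\abs{z_0-a(g)}$. A minimiser exists, as the vectors $b(g)$ lie in finitely many translates of a rational lattice. Put $z=P_g^{-1}(z_0-a(g))\in E'$. For every $h\in\mathcal G$ we have $\abs{z-a(h)}=\abs{z_0-a(gh)}\ge\abs z$, that is, $2\langle z,a(h)\rangle\le\abs{a(h)}^2$. So $-R\abs z\le W\le R^2/2$, and by \eqref{eq:var},
\[ 0\le\E\big[(R^2/2-W)(W+R\abs z)\big]\le\tfrac12R^3\abs z-\tfrac14\abs z^2. \]
Thus $\abs z\le2R^3$. Applying $\Sigma^{1/2}$, we see that every point of $E'$ lies within $2R^3\sqrt N\,\eta$ of some $b(g)$. Together with \eqref{eq:base}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
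Let $r=\epsilon^{C_2d}$, where $C_2$ is a large absolute constant on which the constants $C$ below do not depend. The group $H=\langle X_r\rangle$ has index at most $r^{-d}$, and $\ell|_H$ has dimension at most $2d$ by Lemma~\ref{lem:sub}. Apply Lemma~\ref{lem:spec} to $H$ with $k=2$. We obtain irreducible representations $\pi_j$ of $H$, whose direct sum $\pi$ has dimension $N\le\epsilon^{-Cd}$ and satisfies
\[ \ker\pi\subset X_\epsilon, \]
and unit vectors $w_j$ that are moved by at most $\epsilon^{-Cd}r$ by every element of $X_r$.

If $C_2$ is large enough, Proposition~\ref{prop:mono} applies to every $\pi_j$. In the union of the bases it provides, we can write
\[ \pi(h)\,e(z)=e(P_hz+\xi_h)\qquad(z\in\R^N), \]
with $P_h$ a permutation matrix and $\xi_h\in\Q^N$, chosen so that $\norm{\xi_x}_\infty\le\eta=\epsilon^{-Cd}r$ for $x\in X_r$. This formula defines an isometric action of $H$ on $\R^N/\Z^N$. Let $\mathcal G$ be the group of affine maps of $\R^N$ generated by the maps $z\mapsto P_xz+\xi_x$ with $x\in X_r$. Reduction modulo $\Z^N$ is a homomorphism from $\mathcal G$ onto $\pi(H)$. The translations in $\mathcal G$ have bounded denominators, so they form a lattice $\Lambda$ in their real span $E$.

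For large $C_2$ we have $(2N)^C\eta\le\sqrt r/16$, and also $\abs{X_r}\ge r^d\abs H$. Lemmas~\ref{lem:crystal} and~\ref{lem:pack} therefore give $m=\dim E\le2d$.

The matrices $P_h$ preserve $\Lambda$. Let $H_0\trianglelefteq H$ be the kernel of this action of $H$ on $\Lambda$. By Minkowski's lemma, a finite subgroup of $\mathrm{GL}_m(\Z)$ injects into $\mathrm{GL}_m(\Z/3\Z)$. Hence
\[ [G:H_0]\le r^{-d}\,3^{4d^2}\le\epsilon^{-(C_2+8)d^2}. \]

It remains to show that $[H_0,H_0]\subset\ker\pi$. The finite group $\mathcal G/\Lambda$ acts affinely on $\R^N/E$ and fixes the barycentre of any orbit, so $\mathcal G$ preserves some affine subspace $u+E$. The preimage $\mathcal G_0$ of $\pi(H_0)$ acts on $u+E$ by translations, and so $[\mathcal G_0,\mathcal G_0]$ fixes $u$. It follows that $[H_0,H_0]$ fixes the vector $e(u)$. No coordinate of $e(u)$ vanishes, so $[H_0,H_0]$ has a non-zero fixed vector in each $\pi_j$. Since $[H_0,H_0]$ is normal in $H$ and $\pi_j$ is irreducible, it acts trivially in each $\pi_j$, as required.
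\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Proposition 4.1]{Sis}, the family of all left translates of $A$ has VC-dimension at most $d+1$. So $\ell(t)=\abs{tA\sd A}/\abs G$ has dimension at most $12d$, by Lemma~\ref{lem:Haussler}. Put $\delta=\epsilon\alpha/2$. Theorem~\ref{thm:comm} gives a subgroup $H_0$ of index at most $\delta^{-Cd^2}$ with $[H_0,H_0]\subset X_\delta$. If $G$ is abelian, we take $H_0=G$ instead.

Give $H_0/[H_0,H_0]$ the length function of Lemma~\ref{lem:sub}, apply Proposition~\ref{prop:ab}(a) with parameter $\delta$, and let $T$ be the preimage in $H_0$ of the resulting set. Then $T$ is a Bohr set in a subgroup of $G$, with the required rank and radius, and $\abs T\ge(\delta/d)^{Cd}\abs{H_0}$. This gives both size bounds, since $d\le2^d\le\delta^{-d}$. Finally, $T\subset X_\delta[H_0,H_0]\subset X_{2\delta}$, so for $t\in T$ and $x\in G$,
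\[ \abs{\mu_A*1_{A^{-1}}(tx)-\mu_A*1_{A^{-1}}(x)}\le\sum_y\abs{\mu_A(ty)-\mu_A(y)}=\frac{\abs{tA\sd A}}{\abs A}\le\frac{2\delta}\alpha=\epsilon.\qedhere \]
\end{proof}

\section{Regularity and structures in product sets}\label{sec:AR}

The deduction of regularity from almost-periodicity follows the method of \cite[Section 5]{Sis}, which was adapted to non-abelian groups in \cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Apply Theorem~\ref{thm:main} with parameter $\delta=\epsilon^2/6$, obtaining a subgroup $H$ and a set of characters $\Gamma$. Write $T_s=\Bohr_H(\Gamma,s)$ for $0<s\le\rho$, where $\rho=c\delta\alpha/d^2\le1$. The usual size estimate \cite[Lemma 3.2]{Sis}, applied in $H/[H,H]$, gives $\abs{T_s}\ge(s/2\pi)^{\abs\Gamma}\abs H$. Put $f_s(x)=\abs{A\cap T_sx}/\abs{T_s}$. Averaging over $t\in T_s$, we have
\begin{equation}\label{eq:L1}
\sum_{x\in G}\abs{f_s(x)-1_A(x)}\le\delta\abs A.
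\end{equation}

By the size estimate, $\abs{T_\rho}\le2^J\abs{T_{\rho/2}}$ for some positive integer $J\le Cd\log(2/\rho)$. Put $\sigma=\rho/2J$ and $T=T_\sigma$. By the pigeonhole principle, there is some $s\in[\rho/2,\rho-\sigma]$ with $\abs{T_{s+\sigma}}\le2\abs{T_s}$. Let
\[ A'=\{a\in A:f_{s+\sigma}(a)\ge\tfrac34\}, \]
so that $\abs{A\setminus A'}\le4\delta\abs A$ by \eqref{eq:L1}. If $x\in Ta$ with $a\in A'$, then $T_sx\subset T_{s+\sigma}a$, and so $\abs{T_sx\setminus A}\le\frac14\abs{T_{s+\sigma}}\le\frac12\abs{T_s}$. Thus $f_s\ge\frac12$ on $TA'$, and \eqref{eq:L1} gives $\abs{TA'\setminus A}\le2\delta\abs A$.

Let $F\subset A'$ be maximal such that the sets $T_{\sigma/2}a$, $a\in F$, are disjoint. Then $A'\subset TF\subset TA'$, whence $\abs{A\sd TF}\le6\delta\abs A\le\epsilon\abs A$. Since $\sigma\ge(\epsilon\alpha/2d)^C$, both $\abs F$ and $\abs G/\abs T$ are at most $\abs G/\abs{T_{\sigma/2}}\le(2/\epsilon\alpha)^{Cd^2}$. The last assertion of the theorem follows from \eqref{eq:L1} for $f_\sigma$, by Markov's inequality.
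\end{proof}

\begin{remark}\label{rmk:normal}
The same proof works with $H$ replaced by its normal core, whose index is at most $[G:H]!\le\exp((2/\epsilon\alpha)^{Cd^2})$; the bounds on $\abs F$ and $\abs G/\abs T$ then take this form too. To approximate $A$ by left translates of $T$ one applies the result to $A^{-1}$, which has $\vc(A^{-1})<2^{d+2}$ by duality. This gives explicit bounds in the Conant--Pillay--Terry theorem, in the form stated in \cite[Theorem 1.1]{CT}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:Bog}]
Take $\epsilon=1$ in Theorem~\ref{thm:main}, and let $T=\Bohr_H(\Gamma,\rho)$ be the resulting set. For $t\in T$ the sets $tA$ and $A$ intersect, so $t\in AA^{-1}$. If $G$ has exponent $s$, then the common kernel of the characters in $\Gamma$ lies in $T$ and has index at most $s^{\abs\Gamma}$ in $H$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{The rank and the exponent}
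Let $G=(\Z/p\Z)^m$ with $p$ a large prime, and let $A=\{x:\abs{x_i}\le p/10\text{ for all }i\}$. This set has density close to $5^{-m}$, and $\vc(A)\le d=2m$ by \cite[Proposition 4.12]{Sis}. For $\epsilon<1$, the $\epsilon$-almost-periods of $\mu_A*1_{-A}$ lie in $A-A$, which contains no non-trivial subgroup. The only subgroup of index less than $p$ is $G$, and a Bohr set in $G$ of rank less than $m$ does contain a non-trivial subgroup. So the rank in Theorem~\ref{thm:main} must be at least $d/2$. Moreover, every almost-period $t$ has $\abs{t_i}\le C\epsilon p$ for all $i$, so the exponent of $\epsilon$ in the density must also be at least $d/2$.

\subsection*{Normal subgroups}
Let $G=S_n$ with $n\ge5$, and let $A$ be a point stabiliser, so that $\alpha=1/n$ and $\vc(A)=0$. For $\epsilon<1$, all $\epsilon$-almost-periods of $\mu_A*1_{A^{-1}}=1_A$ lie in $A$. A Bohr set in a non-trivial normal subgroup $H$ contains $[H,H]=A_n$, so it neither lies in $A$ nor has a union of translates approximating $A$. Insisting on normality in Theorem~\ref{thm:AR} or~\ref{thm:main} would thus force index $n!$.

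Bounded exponent does not help when approximating by cosets. Let $V=\F_2^k$, let $G=\F_2^V\rtimes V$, which has exponent $4$, and let $A$ be the subgroup $\{(f,0):f(0)=0\}$, of index $2^{k+1}$. Suppose $A$ differs in at most $2^{-k-3}\abs G=\abs A/4$ points from a union of cosets of a normal subgroup $K$. Then $\abs{tA\sd A}\le\abs A/2$ for all $t\in K$, so $K\subset A$. The conjugates of $A$ intersect trivially, so $K$ is trivial and has index $2^{2^k+k}$. Hence the normal subgroup of polynomial index conjectured in \cite[Section 5]{AFZ} need not exist.

\subsection*{Relative VC-dimension}
Let $k\ge3$ be odd, and let $G=\F_2^k\times\Z/k\Z$, with the coordinates of $\F_2^k$ indexed by $\Z/k\Z$. Take
\[ A=\{(x,i):x_i=0\},\qquad B=\{(x,0):x\text{ has more zeros than ones}\}, \]
so that $\beta=1/2k$. The translate $(y,j)+A$ meets $B$ in the points with $x_{-j}=y_{-j}$. There are only $2k$ such intersections, so $\vc(A|B)\le\log_2(2k)$. Furthermore, $\mu_B*1_{-A}(y,j)=\frac12+(-1)^{y_{-j}}\kappa$ for some $\kappa\ge1/2k$. For $\epsilon=1/2k$, the only $\epsilon$-almost-period is therefore $0$. A Bohr set in $G$ of such almost-periods must have rank at least $k$, although $\log(2/\epsilon\beta)\le C\log k$. So the factor $C^d$ in Theorem~\ref{thm:rel} cannot be made subexponential in $d$.

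\section{Conclusion}\label{sec:conc}

\subsection*{Other hypotheses}
Theorems~\ref{thm:AR} and~\ref{thm:main} hold for any set $A$ for which $t\mapsto\abs{tA\sd A}/\abs G$ has dimension $O(d)$, since nothing else was used. In particular, a polynomial bound on the $L^1$ covering numbers of the translates of $A$ is enough.

\subsection*{Questions}
We have not determined the correct exponent in Theorem~\ref{thm:main}: it lies between $d/2$ and $Cd^2$. The square arises because we work at a scale $r$ that is polynomially small in the dimension $\epsilon^{-Cd}$ of a representation, and then pay $r^{-d}$ in the index. Does the abelian bound $(\epsilon\alpha/2d)^{Cd}$ hold in every finite group?

Can Theorem~\ref{thm:comm}, or Proposition~\ref{prop:mono}, be proved without the classification of finite simple groups?

Our arguments need a dense subset of a finite group. Does the theorem of Conant and Terry on sets of small tripling and bounded VC-dimension also hold with absolute constants and an exponent polynomial in $d$?

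\end{document}
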